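# Topological lowest bands and a fully gapped Chern insulator in a spin-dependent optical lattice potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms in a static spin-dependent optical lattice (SDOL) and a uniform magnetic field were found numerically to have non-zero Chern numbers, but only from the fifth band upward. We prove that the same lattice has a topological *lowest* band for every hyperfine spin $F\ge 1/2$. For a shallow lattice and a weak fictitious magnetic field we obtain the Chern numbers of the lowest $2F+1$ bands in closed form. The external field tunes the Chern number of the lowest band through every integer of magnitude at most $F$, and an excited band reaches $|C|=2F-1$. For $F=1/2$ the lowest band has $C=\pm1$ in an explicit window near the zero of the scalar polarizability. Finally, $F=1/2$ fermions with four atoms per site form a $C=2$ insulator with a global energy gap. All results are derived analytically for the continuum Hamiltonian.

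## I. Introduction

A Chern insulator has a bulk energy gap and chiral edge channels, whose net number is the Chern number of its filled bands [1]. In ultracold gases, Chern bands are usually produced by lattice shaking or Raman coupling [2,3]. Optical flux lattices [4,5] obtain a topological lowest band from a net artificial flux. Higher Chern numbers have been proposed using synthetic spin-orbit coupling [6,7].

Kuzmenko, Brewczyk, Łach, Trippenbach and Band [8] proposed a simpler arrangement, made of four beams of one frequency and a uniform magnetic field. For $F=1/2$ and one laser setting they computed Chern numbers as large as $|C|=3$ in bands 5–8. Bands 1–4 were trivial throughout, and some of the topological bands overlapped in energy. This leaves open whether the SDOL can be topological in the band that cold atoms occupy first, and how large its Chern numbers can be.

Here we address both questions without changing the beam geometry. Theorem 1 gives lowest-band Chern numbers that grow without bound with $F$. Theorem 2 gives a topological lowest band for $F=1/2$. Theorem 3 gives a globally gapped $C=2$ phase in the lowest four bands, at the scalar depth used in Ref. [8]. The total field has a constant $z$ component, so all of this occurs at zero net artificial flux.

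We use several earlier ideas. Theorem 1 maps the SDOL onto a biaxial spin. The level crossings of such a spin were located in Ref. [9], studied topologically in Ref. [10], and shown to be conical in Ref. [11]. Reading a Chern number from a change of $F_z$ is standard; see Ref. [12] for a higher-spin example. Theorem 2 uses the reciprocal-space picture of Ref. [5], and a similar four-wave matrix occurs for a different Hamiltonian in Ref. [13]. Chern bands at zero net flux go back to Ref. [14]; for a continuum example see Ref. [15].

Section II defines the model. Sections III, IV and V state and prove the three theorems, and Sec. VI summarizes them and their limits. Appendices A, B and C treat the effective spin, the shallow-lattice coefficients and the Mathieu bands, respectively.

## II. Spin-dependent optical lattice potential

We take the Hamiltonian of Ref. [8] and allow any spin $F$. Lengths are measured in units of $1/q_0$, where $2\pi/q_0$ is the lattice period. Energies are measured in units of $2\mathcal E_0$, where $\mathcal E_0$ is the recoil energy. Up to a constant,

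$$H=H_0+\beta\,\mathbf b\cdot\mathbf F-hF_z,\qquad H_0=-\nabla^2-u(\cos x+\cos y),\tag{1}$$

$$\mathbf b=-\nabla\chi,\qquad \chi=(1+\cos x)(1+\cos y).\tag{2}$$

In the notation of Ref. [8], $u=V_0/4\mathcal E_0$, $\beta=B_0/4\mathcal B_0$ and $h=B_{\rm ext}/2\mathcal B_0$, where $\mathcal B_0=\mathcal E_0/(g_F\mu_B)$. The ratio $\beta/u$ is set by the laser detuning. The Fourier coefficients $\chi_{\mathbf G}$ with $\mathbf G\neq0$ equal $1/2$ at $(\pm1,0)$ and $(0,\pm1)$, equal $1/4$ at $(\pm1,\pm1)$, and vanish otherwise.

A joint rotation of space and spin by $\pi/2$ is a symmetry. A spin rotation by $\pi$ reverses $\beta$. Time reversal changes the signs of $\beta$, $h$ and all Chern numbers. We therefore take $\beta,h>0$.

The Brillouin zone (BZ) is $|k_x|,|k_y|\le1/2$. For any planar vector we write $k_+=k_x+ik_y$. A band $\epsilon_{n,\mathbf k}$ is *isolated* if it is non-degenerate at every $\mathbf k$. The gap above it is *global* if $\max\epsilon_{n,\mathbf k}<\min\epsilon_{n+1,\mathbf k}$. As in Ref. [8], $2\pi C_n$ is the flux of the connection $-i\langle n,\mathbf k|\nabla_{\mathbf k}|n,\mathbf k\rangle$.

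The operator $H_0$ separates into two Mathieu operators. We denote their bands by $e_n(k)$, $n\ge0$, and their normalized Bloch functions by $\phi_{n,k}$, chosen with real Fourier coefficients. The following facts are classical [16]:

- For $u\ne0$ all one-dimensional gaps are open.
- On $(0,1/2)$ one has $e_0'>0>e_1'$, and the extrema at $k=0,1/2$ are non-degenerate.
- For $u>0$, $\phi_0$ is even and $\phi_1$ is odd at $k=0,1/2$.

We also use convergent degenerate perturbation theory [17]. Let $P$ project onto finitely many eigenvalues $\epsilon_a$ of a self-adjoint operator $A$, separated from the rest of its spectrum. For a small bounded $V$, the corresponding part of $A+V$ is unitarily equivalent to

$$H^{\rm eff}_{aa'}=\epsilon_a\delta_{aa'}+V_{aa'}-\tfrac12\langle a|V(R_a+R_{a'})V|a'\rangle+O(\|V\|^3),\tag{3}$$

where $R_a=(1-P)(A-\epsilon_a)^{-1}$. If all $\epsilon_a$ coincide, the third-order term is

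$$PVRVRVP-\tfrac12\{PVR^2VP,\,PVP\},\tag{4}$$

and the remainder is $O(\|V\|^4)$. The unitary is $1+O(\|V\|)$, depends smoothly on parameters, and respects symmetries. The estimates are uniform on compact parameter sets.

## III. Chern numbers of the lowest $2F+1$ bands

Let $\Lambda=\{1,2,\dots,2F-1\}$. For positive $\lambda\notin\Lambda$, list $m=-F,\dots,F$ in order of increasing $|2m-\lambda|$, and call the $n$th entry $m_n(\lambda)$.

**Theorem 1.** *Fix $F\ge1$ and a positive $\lambda\notin\Lambda$, and set $h=\frac58\lambda\beta^2$. There is $u_*>0$ such that, for each $0<|u|<u_*$ and all sufficiently small $\beta$, the lowest $2F+1$ bands are isolated. Their direct gaps are at least a positive constant times $\beta^3$, and*

$$C_n=m_n(\lambda)-m_n(\tfrac12).\tag{5}$$

In laboratory units $\lambda=\frac{64}{5}B_{\rm ext}\mathcal B_0/B_0^2$. As $\lambda$ grows, $C_1$ takes the values $0,1,\dots,\lfloor F\rfloor$ in turn. Reversing the field gives the negative values. For $\lambda>2F-1$ one has $C_{2F}=1-2F$.

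For the $F=3/2$ manifold of $^6$Li, Eq. (5) gives:

| Range | $(C_1,C_2,C_3,C_4)$ |
|---|---|
| $0<\lambda<1$ | $(0,0,0,0)$ |
| $1<\lambda<2$ | $(0,2,-2,0)$ |
| $\lambda>2$ | $(1,1,-2,0)$ |

Up to an overall sign, the last row places in bands 1–3 a pattern that Ref. [8] found in bands 6–8. For $^{40}$K with $F=9/2$, $C_1$ rises by one at $\lambda=2,4,6,8$. For $\lambda>8$ its ten Chern numbers are $(4,4,1,3,-2,2,-5,1,-8,0)$.

The rest of this section proves the theorem.

### A. Effective spin Hamiltonian

Put $\eta=5\lambda/8$. For $u\neq0$ the lowest band of $H_0$ is isolated, and it is trivial because $H_0$ is real. Let $\psi$, $\epsilon$ and $R$ be its Bloch function, energy and reduced resolvent at $\mathbf k$.

In the plane-wave basis $H_0$ is real, while $b_x$ and $b_y$ are imaginary. It follows that:

- $\langle\psi|b_i|\psi\rangle=0$.
- The matrix $Q_{ij}=\langle\psi|b_iRb_j|\psi\rangle$ is real and symmetric. It is positive definite because $R>0$ on $\psi^\perp$.
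- The quantity $\langle\psi|b_iRb_jRb_l|\psi\rangle$ is imaginary, and hence antisymmetric in $i,l$.

Define the real planar vector $\mathbf t$ by $it_j=\langle\psi|b_xRb_jRb_y|\psi\rangle$.

Now apply Eqs. (3) and (4) with $V=\beta\mathbf b\cdot\mathbf F-\beta^2\eta F_z$. The $\beta^3$ term is $\sum_j it_j(F_xF_jF_y-F_yF_jF_x)$. Using $[F_x^2,F_y]=i\{F_x,F_z\}$ and $[F_x,F_y^2]=i\{F_y,F_z\}$, we find

$$H^{\rm eff}=\epsilon+\beta^2\left[K_0+\beta K_1+O(\beta^2)\right],\tag{6}$$

$$K_0=-\eta F_z-\sum_{i,j=x,y}Q_{ij}F_iF_j,\qquad K_1=-\{F_z,\mathbf t\cdot\mathbf F\}.\tag{7}$$

Since the scalar band is trivial, the $C_n$ are the Chern numbers of this $(2F+1)$-dimensional matrix.

We describe $(Q,\mathbf t)$ by the triple $D=(d,\gamma,\tau)\in(0,\infty)\times\mathbb C^2$, where

$$d=\sqrt{\det Q},\qquad \gamma=\tfrac12(Q_{xx}-Q_{yy})+iQ_{xy},\qquad\tau=t_x+it_y .\tag{8}$$

Every such triple determines a unique $Q>0$ and $\mathbf t$. Call $D$ *admissible* unless both $\eta/d\in\Lambda$ and $\gamma\tau=0$.

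**Lemma 1** (Appendix A). *On a compact set of admissible triples, the eigenvalues of $K_0+\beta K_1$ are at least $c\beta$ apart, for some $c>0$ and all small $\beta$.*

Consequently, neither the remainder in Eq. (6) nor a deformation of $D(\mathbf k)$ through admissible triples changes the Chern numbers.

**Lemma 2** (Appendix B). *(a) If $u\to0$ with $u\neq0$, while $\mathbf k$ approaches the BZ boundary, then $d\to\infty$.*

*(b) On compact subsets of the open BZ, $D(\mathbf k)$ converges uniformly as $u\to0$. The limit has $d(0)=5/8$ and satisfies*

$$\operatorname{Re}(\gamma\bar k_+^{\,2})>0,\qquad \operatorname{Re}(i\tau\bar k_+)>0\qquad(\mathbf k\ne0).\tag{9}$$

### B. Deformation to a rotationally symmetric model

Define

$$D_*(\mathbf k)=\big(d_*,\ \zeta k_+^2,\ -i\zeta k_+\big),\tag{10}$$

where $d_*>0$ and $\zeta$ are smooth radial functions. We require $d_*(0)=5/8$ and $\zeta>0$ for $|\mathbf k|<1/4$. For $|\mathbf k|\ge1/4$ we set $d_*=2\eta$ and $\zeta=0$.

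For small $u$, the triple $(1-s)D+sD_*$ is admissible for all $\mathbf k$ and all $s\in[0,1]$. We check this in three regions.

1. In a sufficiently thin fixed collar of the BZ boundary, Lemma 2(a) gives $d>\eta$. Hence $\eta/d<1$ throughout the deformation.
2. In a sufficiently small fixed disc around $\mathbf k=0$, $d$ stays close to $5/8$. Hence $\eta/d$ stays close to $\lambda$ and avoids $\Lambda$.
3. On the remaining compact set, Eq. (9) holds for small $u$. It persists along the deformation, so $\gamma\tau\ne0$, except when $s=1$ and $|\mathbf k|\ge1/4$. There $\eta/d=1/2$.

The bands are therefore isolated, and we may compute $C_n$ from $D_*$.

### C. Evaluation

For $D_*$, the matrix $K=K_0+\beta K_1$ obeys

$$K(\mathbf k)=e^{-i\varphi F_z}K(|\mathbf k|,0)\,e^{i\varphi F_z},\qquad\varphi=\arg k_+ .$$

Wherever $\gamma=\tau=0$, it equals $dF_z^2-\eta F_z$ plus a constant. Its $n$th eigenvector is thus $|m_n(\lambda)\rangle$ at the origin and $|m_n(\frac12)\rangle$ for $|\mathbf k|\ge1/4$.

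Choose this eigenvector, $v_n(r)$, continuously along the positive $k_x$ axis. Then $e^{-i\varphi[F_z-m_n(\lambda)]}v_n(|\mathbf k|)$ is a continuous eigenvector on the disc $|\mathbf k|\le1/4$. On the rim it is a constant vector times $e^{i\varphi[m_n(\lambda)-m_n(1/2)]}$. The eigenspace is constant outside the disc, so $C_n$ is the winding number of this phase. This proves Eq. (5). ∎

## IV. A topological lowest band for $F=1/2$

For $F=1/2$ the anisotropy in Eq. (7) is a constant, and a different mechanism is needed. It appears when the scalar potential is weakly repulsive.

**Theorem 2.** *Fix $F\ge1/2$, $h>0$ and a real $\xi\notin\{\frac1{h+2},\frac1{h+1},\frac1h\}$, and set $u=-F\xi\beta^2/2$. For all sufficiently small $\beta$ the lowest band is isolated, and*

$$C_1=\begin{cases}-1,&\frac1{h+2}<\xi<\frac1{h+1},\\[2pt] +1,&\frac1{h+1}<\xi<\frac1h,\\[2pt] 0,&\text{otherwise.}\end{cases}\tag{11}$$

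### A. Bragg amplitudes

We perturb around $-\nabla^2-hF_z$. Its lowest states are plane waves with $m=F$. There is one inside the BZ, two on an edge and four at a corner.

For $\mathbf p=(\frac12,k_y)$ and $\mathbf p'=(-\frac12,k_y)$, Eq. (3) gives

$$H^{\rm eff}_{\mathbf p\mathbf p'}=-\frac u2-\frac{F\beta^2}2\sum_{\mathbf G'-\mathbf G=\mathbf p-\mathbf p'}\frac{\chi_{\mathbf G}\chi_{\mathbf G'}\,\bar G_+G'_+}{h+|\mathbf p+\mathbf G|^2-|\mathbf p|^2}+O(\beta^3).\tag{12}$$

The non-zero terms have $\mathbf G=(-1,s)$ or $(0,s)$ with $s=\pm1$. Each equals $(1-is)/[8(h+1+2sk_y)]$. Therefore $H^{\rm eff}_{\mathbf p\mathbf p'}=-\frac14F\beta^2g(k_y)+O(\beta^3)$, with

$$g(k_y)=\frac{h+1+2ik_y}{(h+1)^2-4k_y^2}-\xi .\tag{13}$$

Between opposite corners, the corresponding sum has two terms with equal denominators and $\bar G_+G'_+=\pm i$. They cancel.

The four corner waves, numbered counterclockwise, therefore form a ring. In units of $F\beta^2/4$ its couplings are $N_{j,j+1}=-g_c$, where $g_c=g(\frac12)$.

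Put $\theta=\arg g_c\in(0,\pi)$ and $\theta_0=\arg g(0)\in\{0,\pi\}$. The angle $\theta$ increases with $\xi$. It passes $\pi/4$ at $\xi=1/(h+2)$ and $3\pi/4$ at $\xi=1/h$. The value $g(0)$ changes sign at $\xi=1/(h+1)$. Our assumptions thus say that $g$ never vanishes and that $g_c^4$ is not a negative real number.

### B. Isolation of the band

Let $(c_j)$ be a ground state of $N$ plus any real diagonal matrix. We claim that no bond product $\bar c_jg_cc_{j+1}$ lies in $(-\infty,0]$.

Suppose first that $c_j=0$. The other three amplitudes then form the ground state of an open chain, so their two bond products are positive. The eigenvalue equation at site $j$ gives $\bar c_{j-1}g_c^2c_{j+1}<0$. Multiplying these three quantities gives $g_c^4<0$, which is excluded. No ground state has a zero component, so the ground state is also unique.

Next, the eigenvalue equation makes $\operatorname{Im}(\bar c_jg_cc_{j+1})$ independent of $j$. If one bond product were negative, all four would be real, forcing $g_c^4>0$. The ring would then be gauge equivalent to one with negative couplings. The Perron–Frobenius theorem would make all bond products positive, a contradiction.

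Now let $c(\mathbf p)$ be the $m=F$ plane-wave amplitudes of the exact lowest Bloch state. For small $\beta$:

1. the lowest eigenvalue is simple throughout the BZ;
2. $c(\mathbf k)\ne0$ throughout the closed BZ;
3. $\overline{c(\mathbf p)}\,g(k_y)\,c(\mathbf p')\notin(-\infty,0]$ on the vertical edge.

To see this, suppose one property fails along a sequence $\beta\to0$, $\mathbf k\to\mathbf k_*$. Apply Eq. (3) near $\mathbf k_*$, subtract the lowest unperturbed energy, and divide by $F\beta^2/4$. Along a subsequence, each diagonal entry converges or tends to $+\infty$.

The kinetic energy is a sum of $x$ and $y$ parts. The entries that stay finite therefore belong to one wave, two adjacent waves, or all four. They include every wave of minimal kinetic energy. Taking a Schur complement shows that the low eigenpairs converge to those of this finite block.

The limiting block has all three properties. This is immediate for one wave, follows from $g\ne0$ for two, and was shown above for four. The properties are open conditions, so they cannot fail along the sequence.

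### C. Chern number

Use the gauge $c(\mathbf k)>0$ on the closed BZ. The two vertical edges contribute to $2\pi C_1$ the change of $\arg[c(\mathbf p')/c(\mathbf p)]$ from $k_y=-\frac12$ to $\frac12$. By property 3 this phase is $-\arg g+\alpha$, with $\alpha\in(-\pi,\pi)$ continuous.

The change of $\arg g$ is $2(\theta-\theta_0)$. At the corner, rotation symmetry makes the diagonal entries equal. The ring eigenvectors are then $c_j=e^{-i\pi Lj/2}$, with energies $-2|g_c|\cos(\theta-\pi L/2)$. In the ground state, $L$ is the integer nearest to $2\theta/\pi$. Hence $\alpha(\pm\frac12)\to\pm(\theta-\pi L/2)$ as $\beta\to0$.

The vertical edges thus contribute $2\theta_0-\pi L+o(1)$. The horizontal edges contribute the same amount by rotation symmetry. Since $C_1$ is an integer, $C_1=2\theta_0/\pi-L$, which is Eq. (11). ∎

## V. A Chern insulator with a global gap

We now take $F=1/2$ and $u>0$. Let $W_0,W_1$ be the widths of the Mathieu bands $e_0,e_1$, and let $\Delta_1,\Delta_2$ be the first two Mathieu gaps. We assume

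$$W_0<\min(\Delta_1,\Delta_2),\qquad W_1<\Delta_1 .\tag{14}$$

This holds in every sufficiently deep lattice, where the widths tend to zero and the gaps diverge. Appendix C verifies it at $V_0=5\mathcal E_0$, the depth used in Ref. [8].

**Theorem 3.** *Assume Eq. (14). There are $c>0$ and $h_c(\beta)=W_0+W_1+O(\beta^2)$ such that, for small $\beta$ and $0<h_c-h<c\beta^2$,*

$$\min_{\mathbf k}\epsilon_{5,\mathbf k}-\max_{\mathbf k}\epsilon_{4,\mathbf k}=(h_c-h)\,[1+O(\beta^2)]>0,\tag{15}$$

*and the lowest four bands have total Chern number $2$.*

### A. Band touching

Write $|nn'\rangle=\phi_{n,k_x}\phi_{n',k_y}$. The two scalar $p$ bands, $|10\rangle$ and $|01\rangle$, extend from $E_-=e_1(\frac12)+e_0(0)$ to $E_+=e_1(0)+e_0(\frac12)$. Equation (14) places $|00\rangle$ strictly below $E_-$ and all remaining bands strictly above $E_+$.

At $\beta=0$ and $h_0=E_+-E_-=W_0+W_1$, the top of the spin-up $p$ bands touches the bottom of the spin-down $p$ bands. This happens only at $X=(\frac12,0)$ and $Y=(0,\frac12)$. At every other $\mathbf k$, exactly four states lie below the touching energy and none lies at it.

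For $(\beta,h)$ near $(0,h_0)$, it suffices to study small fixed discs around $X$ and $Y$. These are related by rotation, so we consider $\mathbf k=X+\boldsymbol\kappa$. In the basis $|01\rangle{\uparrow}$, $|10\rangle{\downarrow}$, the exact reduced Hamiltonian is

$$H^{\rm eff}=\begin{pmatrix}\mu+M-a(\boldsymbol\kappa)&\beta f(\boldsymbol\kappa)/2\\ \beta\bar f(\boldsymbol\kappa)/2&\mu-M+a'(\boldsymbol\kappa)\end{pmatrix},\qquad a(0)=a'(0)=0 .\tag{16}$$

All entries are smooth in $(\boldsymbol\kappa,\beta,h)$, and $2M=h_0-h+O(\beta^2)$. The equation $M=0$ defines $h_c$, and then $2M=(h_c-h)[1+O(\beta^2)]$.

At $X$ the two basis states have opposite eigenvalues under rotation by $\pi$. Hence $a$ and $a'$ are even in $\boldsymbol\kappa$, and $f$ is odd. The Hessians of $a$ and $a'$ are positive at $\beta=0$. Thus $0\le a,a'\le c_1|\boldsymbol\kappa|^2$ on the disc, uniformly for small $\beta$.

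Define real functions by $I_c=\langle\phi_0|\cos x|\phi_1\rangle$ and $iI_s=\langle\phi_0|\sin x|\phi_1\rangle$, and put $\rho=I_c/I_s$. At $\beta=0$,

$$f=\langle01|b_x-ib_y|10\rangle=-I_s(k_x)I_s(k_y)\,[\rho(k_x)-i\rho(k_y)].\tag{17}$$

**Lemma 3** (Appendix C). *For every $u>0$, one has $I_s\ne0$ and $\rho=0$ at $k=0,\frac12$. Moreover, $\rho'(0)<0<\rho'(\frac12)$.*

Therefore $f$ has a non-degenerate zero of winding number $+1$ at $\boldsymbol\kappa=0$. On a small enough disc $|f|\ge c_2|\boldsymbol\kappa|$. Both properties persist for small $\beta$.

### B. Gap and Chern number

Let $M>0$ and $|E-\mu|<M$. The numbers $M_\pm=M\pm(\mu-E)$ are positive, and

$$\begin{aligned}\det(H^{\rm eff}-E)&=-(M_+-a)(M_--a')-\tfrac14\beta^2|f|^2\\&\le-M_+M_-+\left(2Mc_1-\tfrac14\beta^2c_2^2\right)|\boldsymbol\kappa|^2 .\end{aligned}\tag{18}$$

This is negative when $2M<\beta^2c_2^2/(4c_1)$. One eigenvalue then lies below $E$ and the other above it throughout the disc. The interval $(\mu-M,\mu+M)$ is therefore a global gap. Its endpoints are attained at $X$, which proves Eq. (15).

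For $M<0$ the gap at $\mu$ is open for all small $\beta\ge0$. This region includes $\beta=0$, where $H$ is real, so its total Chern number is zero.

For $M<0$, the lower eigenvector of Eq. (16) is continuous on the disc when its first component is chosen positive. For $M>0$, the same holds when its second component is chosen positive. On the rim, where the gap never closes, the second gauge is $e^{i\arg(-f)}$ times the first. Crossing $M=0$ therefore raises the Chern number by one at $X$ and by one at $Y$. ∎

By the bulk-boundary correspondence [1], this phase has a net number of two chiral channels on each edge.

## VI. Summary and conclusion

The SDOL of Ref. [8] is topological already in its lowest band. For $F\ge1$ the Chern numbers of the lowest $2F+1$ bands are given by Eq. (5), and the magnetic field alone selects any $C_1$ with $|C_1|\le F$. For $F=1/2$ the lowest band has $C_1=\pm1$ in the windows of Eq. (11). At four atoms per site, $F=1/2$ fermions form a globally gapped $C=2$ insulator.

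These statements concern non-interacting atoms and a sufficiently weak fictitious field. We have not estimated the thresholds on $u$ and $\beta$, and we make no claim at the value $\beta=5/2$ used in Ref. [8]. Theorems 1 and 2 establish direct gaps, which define band Chern numbers but allow the bands to overlap in energy. Only Theorem 3 establishes a global gap. Whether the lowest band alone can be a globally gapped Chern band remains open.

## Appendix A: Level crossings of the effective spin

We prove Lemma 1. The location and conical nature of the crossings of $K_0$ are known [9,11]. For completeness we derive the part that we need.

Rotate to the principal axes of $Q$, with eigenvalues $Q_1,Q_2>0$. Put $\bar Q=(Q_1+Q_2)/2$ and $\delta=(Q_1-Q_2)/2$, so that $|\delta|=|\gamma|$.

If $\delta=0$, the levels are $dm^2-\eta m$ plus a constant. They can cross only when $\eta/d\in\Lambda$.

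If $\delta\ne0$, represent the spin on polynomials of degree at most $2F$ by

$$F_-=\partial_z,\qquad F_+=2Fz-z^2\partial_z,\qquad F_z=z\partial_z-F.$$

Then $K_0=P_2\partial_z^2+P_1\partial_z+P_0$, where

$$P_2=\bar Qz^2-\tfrac\delta2(1+z^4),\qquad P_1=(\tfrac12-F)P_2'-\eta z .\tag{A1}$$

The polynomial $P_2$ has four simple roots, at which $\bar Q-\delta z^2=\pm d$. Since the equation has second order, every eigenvalue is at most double.

The Wronskian $\mathcal W$ of a degenerate pair $\psi_1,\psi_2$ is a non-zero polynomial with $\mathcal W'/\mathcal W=-P_1/P_2$. The residues of this function are $F-\frac12\pm\eta/(2d)$, and they must be non-negative integers. Again $\eta/d\in\Lambda$.

Next, for real $\mathbf n\ne0$, the restriction of $\mathbf n\cdot\mathbf F$ to this doublet cannot be a scalar $E'$. If it were, there would be polynomials $f_i$ with

$$(K_0-E)f_i=-(\mathbf n\cdot\mathbf F-E')\psi_i .$$

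The functions $\psi_i+\varepsilon f_i$ would then solve one and the same perturbed equation to first order in $\varepsilon$. Write their Wronskian as $\mathcal W+\varepsilon\mathcal W_1+O(\varepsilon^2)$, and write $\mathbf n\cdot\mathbf F=p_1\partial_z+p_0$. The Wronskian equation gives $(\mathcal W_1/\mathcal W)'=-p_1/P_2$. The derivative of a rational function has no residues, so $p_1$ vanishes at four points. But $p_1$ is a non-zero polynomial of degree at most two, a contradiction.

Now take an admissible triple. If $K_0$ has simple spectrum, the lemma holds in a neighbourhood of it. Otherwise $\eta/d\in\Lambda$, so $\gamma\tau\neq0$. The identities

$$[K_0,F_y]=i\big(\eta F_x-Q_1\{F_x,F_z\}\big),\qquad [K_0,F_x]=-i\big(\eta F_y-Q_2\{F_y,F_z\}\big)$$

show that, on each doublet, $K_1$ has the same restriction as $-\eta(Q^{-1}\mathbf t)\cdot\mathbf F$. This restriction is non-zero.

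The parity $e^{i\pi F_z}$ commutes with $K_0$ and anticommutes with $K_1$. Each doublet therefore contains one state of each parity. For all nearby triples, in the continued parity basis, $K_0$ is diagonal and $K_1$ is off-diagonal with an entry bounded away from zero. The splitting is thus at least a positive constant times $\beta$. Compactness completes the proof. ∎

## Appendix B: Coefficients in a shallow lattice

**Proof of Lemma 2(a).** For a real unit vector $\mathbf e$, put $f=\mathbf e\cdot\mathbf b$. Then $f\psi\perp\psi$ and $\langle f\psi|H_0-\epsilon|f\psi\rangle=\|\psi\nabla f\|^2$. The Cauchy–Schwarz inequality gives

$$\mathbf e\cdot Q\mathbf e\ \ge\ \|f\psi\|^4/\sup|\nabla f|^2 .\tag{B1}$$

For $|u|\le1$ the normalized states $\psi$ are bounded in $H^1$ of a cell, so they form a precompact set in $L^2$. Each $f$ vanishes only on a null set. By compactness $\|f\psi\|$ is bounded below, and so is the smaller eigenvalue of $Q$.

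By symmetry we may suppose $k_x\to\frac12$. Keeping a single intermediate state gives

$$Q_{xx}\ge\frac{I_s(k_x)^2\,\langle\phi_0|1+\cos y|\phi_0\rangle^2}{e_1(k_x)-e_0(k_x)} .\tag{B2}$$

The denominator tends to zero. The states $\phi_{0,k_x},\phi_{1,k_x}$ asymptotically span $e^{\pm ix/2}$. On this space $\sin x$ has eigenvalues $\pm\frac12$, while its diagonal elements in these states vanish. Hence $|I_s|\to\frac12$.

Likewise $\phi_{0,k_y}$ is asymptotically a combination of at most two adjacent plane waves, so $\langle1+\cos y\rangle\ge\frac12-o(1)$. The larger eigenvalue of $Q$ therefore diverges, and $d\to\infty$.

**Proof of Lemma 2(b).** Inside the BZ the free ground state is non-degenerate, so $Q$ and $\mathbf t$ are continuous at $u=0$. Put $\omega_{\mathbf G}=|\mathbf k+\mathbf G|^2-|\mathbf k|^2$. At $u=0$,

$$Q_{ij}=\sum_{\mathbf G\ne0}\frac{\chi_{\mathbf G}^2G_iG_j}{\omega_{\mathbf G}} .$$

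At $\mathbf k=0$ this is $(\frac12+\frac18)\delta_{ij}$. In general,

$$\begin{aligned}\operatorname{Re}\gamma&=\frac14\left[\frac1{1-4k_x^2}-\frac1{1-4k_y^2}\right],\\ \operatorname{Im}\gamma&=\frac1{16}\left[\frac1{1-(k_x+k_y)^2}-\frac1{1-(k_x-k_y)^2}\right].\end{aligned}\tag{B3}$$

These have the signs of $k_x^2-k_y^2$ and $k_xk_y$, respectively. This proves the first inequality in Eq. (9).

Inserting $\mathbf b_{\mathbf G}=-i\mathbf G\chi_{\mathbf G}$ into the definition of $\mathbf t$ gives

$$\mathbf t=\sum_{\mathbf G,\mathbf G'\neq0}\frac{G_xG'_y\,(\mathbf G'-\mathbf G)\,\chi_{\mathbf G}\chi_{\mathbf G'}\chi_{\mathbf G-\mathbf G'}}{\omega_{\mathbf G}\,\omega_{\mathbf G'}} .\tag{B4}$$

Combining the two orders of each pair replaces $G_xG'_y$ by $G_xG'_y-G'_xG_y$. Twelve pairs survive, each with $\chi\chi\chi=1/16$. They are the three pairs drawn from $(s,0)$, $(0,s')$, $(s,s')$, for each choice $s,s'=\pm1$.

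Put $A_s=1+2sk_x$ and $B_{s'}=1+2s'k_y$, both positive. The sum becomes

$$t_x=-\frac1{16}\sum_{s,s'}s'\,\Phi(B_{s'},A_s),\qquad t_y=\frac1{16}\sum_{s,s'}s\,\Phi(A_s,B_{s'}),\tag{B5}$$

where

$$\Phi(A,B)=\frac1{AB}+\frac1{A(A+B)} .$$

Since $\Phi$ strictly decreases in its first argument, $t_x$ has the sign of $k_y$ and $t_y$ has the sign of $-k_x$. Thus $\operatorname{Re}(i\tau\bar k_+)=t_xk_y-t_yk_x>0$ for $\mathbf k\ne0$. ∎

## Appendix C: Mathieu bands

### 1. Proof of Lemma 3

Normalize the cell averages of $|\phi_n|^2$ to one. The product $w=\bar\phi_0\phi_1=\sum_jw_je^{ijx}$ has real coefficients, and $w_0=0$ by orthogonality.

Let $U=-u\cos x$, $\Sigma=e_0+e_1$ and $\Omega=e_1-e_0$, and put $r=\bar\phi_0\phi_1'-\bar\phi_0'\phi_1$. The two Schrödinger equations give the classical product equations

$$r'=-\Omega w,\qquad w'''=(4U-2\Sigma)w'+2U'w+\Omega r .$$

Eliminating $r$ and taking Fourier coefficients yields

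$$(j^4-2\Sigma j^2+\Omega^2)\,w_j=uj\left[(2j-1)w_{j-1}+(2j+1)w_{j+1}\right].\tag{C1}$$

This recurrence is invariant under $j\to-j$. Since $w_0=0$, there is a single sequence $\pi_j$, with $\pi_1=1$, such that $w_{\pm j}=w_{\pm1}\pi_j$ for $j\ge1$. In particular $(w_1,w_{-1})\ne(0,0)$, and

$$\Pi=\sum_{j\ge1}j\pi_j^2=\frac{\sum_j|j|w_j^2}{w_1^2+w_{-1}^2}$$

is positive and continuous in $k$.

The Bloch currents $\operatorname{Im}(\bar\phi_n\partial_x\phi_n)=e_n'(k)/2$ do not depend on $x$. The cell average of $\operatorname{Im}(\bar w\,\partial_xw)$ is therefore $(e_1'-e_0')/2$. It also equals $\sum_j jw_j^2=(w_1^2-w_{-1}^2)\Pi$. Since $I_c=(w_1+w_{-1})/2$ and $I_s=(w_1-w_{-1})/2$, we obtain

$$I_s(k)\,I_c(k)=\frac{e_1'(k)-e_0'(k)}{8\,\Pi(k)} .\tag{C2}$$

At $k=0,\frac12$ parity gives $I_c=0$, and hence $I_s\ne0$. At these points $\rho'=(e_1''-e_0'')/(8\Pi I_s^2)$. This is negative at $k=0$ and positive at $k=\frac12$. ∎

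### 2. Condition (14) at $V_0=5\mathcal E_0$

Here $u=5/4$. In sine and cosine bases, the band edges $4e_n$ are eigenvalues of tridiagonal matrices whose off-diagonal entries have magnitude $5/2$.

| Lowest eigenvalue(s) | Diagonal |
|---|---|
| $4e_0(0),\ 4e_2(0)$ | $0,4,16,36,\dots$ |
| $4e_1(0)$ | $4,16,36,\dots$ |
| $4e_0(\frac12)$ | $-\frac32,9,25,\dots$ |
| $4e_1(\frac12)$ | $\frac72,9,25,\dots$ |

In the first matrix, the first off-diagonal entry carries an extra factor $\sqrt2$.

Using the first basis vector as a trial state gives $4e_1(0)\le4$ and $4e_0(\frac12)\le-\frac32$.

For lower bounds, remove the coupling between the second and third components $x_2,x_3$ using $5|x_2x_3|\le|x_2|^2+\frac{25}4|x_3|^2$. By diagonal dominance, the detached tails of the first and last matrices are bounded below by $29/4$. The remaining blocks are

$$\begin{pmatrix}0&5/\sqrt2\\5/\sqrt2&3\end{pmatrix},\qquad\begin{pmatrix}7/2&5/2\\5/2&8\end{pmatrix},$$

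with eigenvalues $(3\pm\sqrt{59})/2$ and $(23\pm\sqrt{181})/4$. The min-max principle gives $4e_0(0)>-2.4$, $4e_2(0)>5.3$ and $4e_1(\frac12)>2$. Consequently

$$4W_0<0.9,\qquad4W_1<2,\qquad4\Delta_1>3.5,\qquad4\Delta_2>1.3,$$

which proves Eq. (14).
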